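\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Counting Euler Tours and Arborescences\\ in $\otilde(m+n^{3/2}/\epsilon)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how quickly one can approximately count the Euler tours and the arborescences of a directed graph with $n$ vertices and $m$ edges. Both counts reduce to the determinant of a non-symmetric Laplacian minor. The symmetric case, counting spanning trees, can now be done in time about $m+n^{3/2}$. For directed graphs we know of no earlier bound below $n^2$, even when the graph is sparse.

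We give a randomized algorithm that approximates the number of Euler tours of any Eulerian digraph within a factor $1\pm\epsilon$ in $\otilde(m+n^{3/2}/\epsilon)$ time. The same bound holds for the weighted arborescences of any digraph, up to factors polylogarithmic in the weights and in the hitting time of the root.

The algorithm builds on the spectral sketches of Jambulapati and Sidford, and on their observation that a crude solution of a linear system determines a quadratic form of the inverse up to a second-order error.
\end{abstract}

\section{Introduction}

An \emph{arborescence} of a directed graph, rooted at $r$, is a spanning tree whose edges all point towards $r$. Its weight is the product of its edge weights. An \emph{Euler tour} is a closed walk that uses every edge once, and tours are counted up to cyclic rotation. Let $N$ be the out-degree Laplacian with the row and column of $r$ removed. Tutte's matrix-tree theorem \cite{Tutte} says that the total weight of the arborescences is $\det N$. The BEST theorem \cite{BEST} says that a connected Eulerian digraph has exactly
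\begin{equation}\label{eq:best}
\det N\cdot\prod_{v}(\mathrm{outdeg}(v)-1)!
\end{equation}
Euler tours. Both counts can therefore be computed with $O(n^\omega)$ arithmetic operations, where $\omega\geq2$ is the exponent of matrix multiplication.

For undirected graphs, approximation is much faster. Durfee, Peebles, Peng and Rao \cite{DPPR} approximate the number of spanning trees within $1\pm\epsilon$ in $\otilde(n^2/\epsilon^2)$ time.\footnote{The notation $\otilde(\cdot)$ suppresses polylogarithmic factors; see Section~\ref{sec:prelim}. Large counts are output as logarithms.} Chu et al.\ \cite{CGPSSW} improved this to $m^{1+o(1)}+n^{15/8+o(1)}\epsilon^{-7/4}$. Li and Sachdeva \cite{LiS} obtained $\otilde(m+n^{3/2}/\epsilon)$ on expanders, and Liu, Peng and Yang \cite{LPY} obtained $\otilde(m^{3/2}/\epsilon)$ on all graphs. Recently Li and Yang \cite{LY} reached time about $m+n^{3/2}$ on all graphs for constant $\epsilon$.

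Each of these algorithms needs a symmetric matrix. Directed Laplacian systems can be solved in nearly linear time \cite{CKKPPRS}, so one may ask whether directed counting can also be done in subquadratic time. We show that it can. In Section~\ref{sec:count} we prove the following two theorems.

\begin{theorem}[Counting Euler Tours]\label{thm:euler}
Given a connected Eulerian directed multigraph with $n$ vertices and $m$ edges, and $\epsilon\in(0,1)$, one can approximate its number of Euler tours within a factor $1\pm\epsilon$, with high probability, in $\otilde(m+n^{3/2}/\epsilon)$ time.
\end{theorem}

\begin{theorem}[Counting Arborescences]\label{thm:arb}
Let $G$ be a digraph with edge weights in $[1,K]$. Suppose that from every vertex the random walk on $G$ reaches $r$ in at most $K$ steps in expectation. Given $G$, $r$, $K$ and $\epsilon\in(0,1)$, one can approximate the total weight of the arborescences rooted at $r$ within a factor $1\pm\epsilon$, with high probability, in $(m+n^{3/2}/\epsilon)\polylog(nK/\epsilon)$ time.
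\end{theorem}

The best earlier bounds we know for these problems are $O(n^\omega)$ and the bound $\otilde(mn/\epsilon^2)$ that follows from stochastic trace estimation with a directed solver. For constant $\epsilon$ our running time is nearly linear once $m\geq n^{3/2}$, and its exponent is the one that \cite{LY} attains for undirected graphs.

The factor $\polylog K$ in Theorem~\ref{thm:arb} is of the same kind as in the directed solvers \cite{CKPPSV,CKKPPRS}. Every Eulerian digraph with polynomially bounded integer weights admits $K=\poly(n)$. The theorem gives no speedup for digraphs whose hitting times are exponential in $n$.

Both results come from a statement about the following class of matrices.

\begin{definition}[Dominant Matrix]
A matrix $M=D-A\in\R^{n\times n}$ is \emph{dominant} if $D$ is diagonal, $A$ is non-negative with zero diagonal, and every row sum and every column sum of $M$ is at least $1$. The \emph{edges} of $M$ are the pairs $(u,v)$ with $A_{uv}>0$.
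\end{definition}

For example, $I+L$ is dominant for every Eulerian Laplacian $L$, however large its weights. In Section~\ref{sec:trace} we prove:

\begin{theorem}[Trace of the Inverse]\label{thm:trace}
Given a dominant matrix $M\in\R^{n\times n}$ with $m$ edges and $\epsilon\in(0,1)$, one can compute $\tr(M^{-1})$ to additive error $\epsilon$, with high probability, in $\otilde(m+n^{3/2}/\epsilon)$ time. The hidden factors are polylogarithmic in $n$, $1/\epsilon$ and the largest entry of $M$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the results we quote, and Section~\ref{sec:approach} explains the method and its sources. Sections~\ref{sec:sketch} and~\ref{sec:inverse} develop the tools for a dominant matrix and for its inverse. Sections~\ref{sec:trace} and~\ref{sec:count} prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors or matrices are entrywise, except for the semidefinite order $\succeq$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $X_u$ for row $u$ of a matrix $X$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. A vector $b\geq0$ with $\|b\|_1\leq1$ is a \emph{sub-probability vector}. A \emph{sample} from $b$ equals the basis vector $e_v$ with probability $b_v$, and equals $0$ with the remaining probability.

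The parameter $\Lambda$ is an upper bound on $n$, $1/\epsilon$ and the diagonal entries of the input, and it is at least a large constant. The notation $\otilde(\cdot)$ hides factors $\polylog\Lambda$. \emph{With high probability} (w.h.p.) means with probability $1-\Lambda^{-c}$ for any desired constant $c$, so we may take union bounds over $\poly(\Lambda)$ events. Running times count arithmetic operations.

For a dominant matrix $M$ we put
\[
R=M^{-1},\qquad U=\tfrac12(M+M^\top),\qquad \|x\|_M^2=x^\top Mx=x^\top Ux,\qquad \en(b)=b^\top Rb .
\]
We call $\en(b)$ the \emph{energy} of $b$. Transposes and principal submatrices of dominant matrices are dominant.

\begin{lemma}[Basic Facts]\label{lem:basic}
If $M$ is dominant, then $R\geq0$, $R\one\leq\one$, $R^\top\one\leq\one$ and $\|R\|\leq1$. For all $x$ and $b$,
\[
\|x\|_M^2\geq\|x\|^2+\frac12\sum_{u,v}A_{uv}(x_u-x_v)^2
\qquad\text{and}\qquad
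\|Rb\|_M^2=\|R^\top b\|_M^2=\en(b).
\]
\end{lemma}
\begin{proof}
We have $R=\sum_{k\geq0}(D^{-1}A)^kD^{-1}\geq0$, so $\one=RM\one\geq R\one$. The same holds for $R^\top$, and the two bounds give $\|R\|\leq1$. The inequality follows from the expansion
$x^\top Mx=\frac12\sum_{u,v} A_{uv}(x_u-x_v)^2+\frac12\sum_v(M\one+M^\top\one)_vx_v^2$.
The last claim follows from $R^\top MR=RMR^\top=R^\top$.
\end{proof}

Following Cohen et al.\ \cite{CKPPRSV}, we call $M'$ a \emph{$\delta$-approximation} of $M$ if $|x^\top(M'-M)y|\leq\delta\|x\|_M\|y\|_M$ for all $x,y$. We quote three algorithms.

\begin{lemma}[Directed Solver \cite{CKPPSV,CKKPPRS}]\label{lem:solver}
Let $N\in\R^{n\times n}$ be invertible, with $m$ non-zero entries, non-positive off-diagonal entries and $N\one\geq0$. Suppose $\|N\|_\infty,\|N^{-1}\|_\infty\leq K$. A system in $N$ or $N^\top$ can be solved to relative residual $\zeta$ by a randomized algorithm in $m\polylog(nK/\zeta)$ time.
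\end{lemma}

A residual can be checked, so repetition makes the solver succeed w.h.p.\ even on small matrices. We treat solves in dominant matrices as exact until the end of Section~\ref{sec:trace}, where we account for their errors.

The \emph{gap} of an undirected graph is the second smallest eigenvalue of its normalized Laplacian.

\begin{lemma}[Expander Decomposition \cite{SW}]\label{lem:decomp}
There is $\phi=\Omega(\log^{-3}\Lambda)$ with the following property. Given a simple unweighted graph with at most $2\Lambda$ vertices, $m$ edges and minimum degree at least $k$, one can find w.h.p., in $\otilde(m)$ time, vertex-disjoint subgraphs that together contain at least $m/2$ edges. Each has minimum degree at least $\phi k$ and gap at least $\phi^2/4$.
\end{lemma}

The parts found in \cite{SW} have conductance at least $\phi$ with volumes measured in the input graph. For parts with more than one vertex this gives the degree bound, and Cheeger's inequality gives gap at least $\phi^2/2$. The power method tests the gap within a factor $2$ in $\otilde(m)$ time, so here too we can repeat to boost the success probability.

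\begin{lemma}[Count-Min Sketch \cite{CM}]\label{lem:cm}
For $\theta\in(0,1)$ there is a random $0/1$ matrix $S$ with $\otilde(1/\theta)$ rows and $n$ columns such that the following holds for each fixed sub-probability vector $z$. From $Sz$ one can compute, in $\otilde(1/\theta)$ time, a vector $\hat z$ with $\otilde(1/\theta)$ non-zero entries such that $\|\hat z-z\|_\infty\leq\theta$ w.h.p.
\end{lemma}

The decoder only takes minima of entries of $Sz$ and compares them with a threshold. It therefore tolerates errors in $Sz$ of a small constant times $\theta$.

Besides the usual bounds of Chernoff and Hoeffding, we use the following form. If $Z$ is a sum of independent $[0,1]$-valued variables, $0<\gamma\leq1$ and $t\geq0$, then
\begin{equation}\label{eq:chernoff}
\Pr[Z>(1+\gamma)\mathbb{E}Z+t]\leq(1+\gamma)^{-t}\leq e^{-\gamma t/2}.
\end{equation}
We also use two inequalities from \cite{Tropp}, for matrices of dimension $O(\Lambda)$. By the \emph{matrix Chernoff bound}, a sum of independent PSD matrices of norm at most $\rho$, with expectation $I/2$, is $\succeq I/4$ except with probability $O(\Lambda)e^{-1/(16\rho)}$. By the \emph{Rademacher series bound}, for independent uniform signs $\sigma_e$ we have $\|\sum_e\sigma_eZ_e\|=O(\sqrt{s\log\Lambda})$ w.h.p., where $s=\max\{\|\sum_e Z_eZ_e^\top\|,\|\sum_e Z_e^\top Z_e\|\}$.

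\section{Approach}\label{sec:approach}

\subsection{Previous Approaches}

\textbf{Undirected Counting.} The algorithms of \cite{DPPR,CGPSSW,LiS,LY} build on determinant sparsifiers, which sample edges according to effective resistances. The algorithm of \cite{LPY} deletes nearly uncorrelated edge sets, which exist because electrical flows are localized. Both routes use the symmetric transfer current matrix of an undirected graph, and neither applies directly to a digraph.

\textbf{Trace Estimation.} A log-determinant is an integral of traces of resolvents. Hutchinson's estimator \cite{Hutch} finds the trace of a matrix $E$ from $k$ matrix-vector products, with variance $O(\|E\|_F^2/k)$. Since $\|R\|_F^2\leq n$, this uses $O(n/\epsilon^2)$ solves. Two standard ways to reduce the variance are to treat part of the matrix exactly \cite{MMMW} and to telescope over a sequence of cheaper approximations \cite{Giles}. Hunter, El Alaoui and Bayen \cite{HAB} telescope a symmetric log-determinant over a chain of preconditioners.

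\textbf{Spectral Sketches.} Building on Andoni et al.\ \cite{ACKQWZ}, Jambulapati and Sidford \cite{JS} decompose a graph into expanders, keep the degrees exactly, and sample $\otilde(d)$ edges per vertex. A \emph{fixed} quadratic form then has relative error $1/d$, whereas a sparsifier of that size guarantees only $1/\sqrt d$. They obtain the same accuracy for the pseudoinverse by evaluating $2b^\top y-y^\top Ly$ at a crude solution $y$ of $Ly=b$. The error of this expression is quadratic in the error of $y$. Chu et al.\ \cite{CGPSSW} showed that such sketches can be graphs, and Jambulapati et al.\ \cite{JSSTZ} extended them to Eulerian digraphs.

\subsection{Our Approach}

We allow time $\otilde(B)$ per vertex and aim for total variance $\otilde(n/B^2)$. Then $B\approx\sqrt n/\epsilon$ gives Theorem~\ref{thm:trace}. At every stage the quantity still to be estimated is $\sum_{a=1}^n p_a^\top Rb_a$, where $p_a$ and $b_a$ are sub-probability vectors and $R$ is the inverse of a dominant matrix with about $nd$ edges. Initially $p_a=b_a=e_a$. We alternate two steps.

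\textbf{Spreading the Vectors.} For each $a$ we solve the system locally, on the $O(1/\theta)$ vertices where $Rb_a$ or $R^\top p_a$ exceeds a threshold $\theta$. By a two-sided form of the identity in \cite{JS}, what remains is a term of the same type in the two residuals. Their images under $R$ and $R^\top$ are at most $\theta$ everywhere. This step resembles the push operations used for PageRank \cite{ACL,LBG}, except that a solver replaces the pushes and so the condition number hardly matters. We locate the large entries by running a heavy-hitters sketch on the inverse of a spectral sketch. Hashing the columns of an inverse was used for expanders in \cite{DKS}. The budget allows $\theta=\min\{d,\sqrt B\}/B$.

\textbf{Thinning the Graph.} Next we delete a constant fraction of the edges, preserving degrees inside expanders. We choose among edges on which the vectors $Rb_a$ and $R^\top p_a$ vary little. The change in the sum is the trace of a matrix $E$, and the same identity splits $E$ into two parts. The first-order part has squared Frobenius norm $\otilde(n\theta^2/d)$, and the second-order part $\otilde(n\theta/d^2)$. Both are $\otilde(n/(dB))$. We can afford $B/d$ solves, so Hutchinson's estimator for $\tr E$ has variance $\otilde(n/B^2)$.

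A sparser graph allows larger local solves, and flatter vectors allow a sparser graph. When $d$ is polylogarithmic we estimate the remaining sum directly. The main difficulty is that the residuals might pile up on a few vertices as the graph changes. Lemma~\ref{lem:load} shows that they do not.

\section{Sketching Dominant Matrices}\label{sec:sketch}

This section constructs the routine that removes edges. Guarantees like (a) and (b) below are known for Eulerian graphs \cite{JSSTZ}. We also need (c), and we need to choose the edges that may change, so we give a full proof along the lines of \cite{JS}.

\begin{lemma}[Thinning]\label{lem:thin}
Let $M$ be dominant and let $F$ be a set of its edges that touches $n_F$ vertices. Suppose that the density $d=|F|/n_F$ is at least a sufficiently large power of $\log\Lambda$. There is a routine $\mathtt{Thin}(M,F)$ that runs in $\otilde(|F|)$ time and w.h.p.\ returns a dominant matrix $M+\Delta$ with the same diagonal, no new edges, and at least $|F|/16$ fewer edges. Moreover, each of the following holds w.h.p.
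\begin{enumerate}
\item[(a)] $M+\Delta$ is an $\otilde(d^{-1/2})$-approximation of $M$.
\item[(b)] For vectors $x,y$ fixed in advance, $|x^\top\Delta y|\leq\otilde(1/d)\,\|x\|_M\|y\|_M$.
\item[(c)] For matrices $X,Y\in\R^{n\times n}$ fixed in advance, with $A_{uv}(\|X_u-X_v\|^2+\|Y_u-Y_v\|^2)\leq\tau$ for all $(u,v)\in F$,
\[
\|X^\top\Delta Y\|_F\leq\otilde\big(\tau\sqrt{|F|}\big)+\Lambda^{-9}\|X\|_F\|Y\|_F .
\]
\end{enumerate}
\end{lemma}

\subsection{Sketching Expanders}

We regard a set $H$ of directed edges as a simple unweighted bipartite graph, with a tail copy and a head copy of each vertex. Isolated copies are dropped. A vector $x\in\R^n$ assigns $x_u$ to both copies of $u$. Let $D_H$ be the degree matrix of this graph and let $H(x)=\sum_{(u,v)\in H}(x_u-x_v)^2$. If the gap is at least $\lambda$, then
\begin{equation}\label{eq:poincare}
\min_{c\in\R}\|D_H^{1/2}(x-c\one)\|^2\leq H(x)/\lambda .
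\end{equation}
Put $\ell=\lceil C\lambda^{-1}\log\Lambda\rceil$ for a large constant $C$. The lazy random walk on $H$ mixes within $\ell$ steps, so the diameter of $H$ is at most $\ell$.

Let $\partial$ be the vertex-edge incidence matrix of $H$, with $+1$ at tails and $-1$ at heads. Algorithm~\ref{alg:exp} sets aside about half of the edges. It doubles or deletes each of the others, and then repairs the degrees using the edges set aside.

\begin{algorithm}[ht]
\caption{$\mathtt{ThinExpander}(H,w)$}\label{alg:exp}
\KwIn{An edge set $H$ with gap at least $\lambda$, and weights $w_e\in[W,2W)$}
\KwOut{New weights $w+\eta$}
Put each edge independently in $H_0$ or $H_1$, each with probability $1/2$\;
Let $D_0$ be the degree matrix of $H_0$, and $\partial_0$ be $\partial$ with the columns of $H_1$ set to zero\;
Fix a spanning tree of $H_0$\;
Draw uniform signs $\sigma_e$; set $\xi_e=\sigma_ew_e$ on $H_1$ and $\xi_e=0$ on $H_0$; set $a_0=\partial\xi$\;
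\For{$t=0,\dots,\ell-1$}{$f_t\gets\frac12\partial_0^\top D_0^{-1}a_t$ and $a_{t+1}\gets a_t-\partial f_t$\;}
$f_\ell\gets$ the flow on the spanning tree with $\partial f_\ell=a_\ell$\;
\Return{$w+\eta$, where $\eta=\xi-f$ and $f=f_0+\dots+f_\ell$}
\end{algorithm}

\begin{lemma}[Thinning an Expander]\label{lem:exp}
Suppose $H$ has minimum degree at least $k$, where $k\geq C'\ell^2\log\Lambda$ for a large constant $C'$. Write $\eta(x,y)=\sum_{(u,v)\in H}\eta_{uv}x_uy_v$. Then w.h.p.\ the set $H_0$ is such that the following hold.
\begin{enumerate}
\item[(i)] The entries of $\eta$ sum to zero at every tail and at every head. For all $x,y$ there is a vector $\psi$, not depending on the signs, such that $\eta(x,y)=\sum_{e\in H_1}\sigma_e\psi_e$ and
\[
\|\psi\|^2\leq O(\ell^2W^2)\min_{c,c'\in\R}\sum_{(u,v)\in H}(x_u-c)^2(y_v-c')^2 .
\]
\item[(ii)] W.h.p.\ over the signs, $w+\eta\geq0$, at least $|H|/5$ edges get weight zero, and for all $x,y$,
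\[
|\eta(x,y)|\leq O\big(\ell\lambda^{-1}\sqrt{\log\Lambda/k}\big)\,W\sqrt{H(x)H(y)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of $H$ has effective resistance at most $2/(\lambda k)$. By the matrix Chernoff bound, $\partial_0\partial_0^\top\succeq\frac14\partial\partial^\top$ w.h.p. Fix such an $H_0$. Then $\frac14D_H\leq D_0\leq D_H$, and $H_0$ has gap at least $\lambda/4$.

The vector $D_0^{-1}a_{t+1}$ is obtained from $D_0^{-1}a_t$ by one step of lazy averaging on $H_0$. Hence $\|D_0^{-1}a_t\|_\infty$ does not increase. Since $\one^\top a_t=0$, the norm $\|D_0^{-1/2}a_t\|$ shrinks by a factor $1-\lambda/8$ in each step. So for $t<\ell$,
\[
\|f_t\|_\infty\leq\|D_0^{-1}a_0\|_\infty\qquad\text{and}\qquad\|f_t\|\leq\|D_0^{-1/2}a_0\| .
\]
Each entry of $f_\ell$ has magnitude at most $\|a_\ell\|_1$, which is at most $\poly(\Lambda)(1-\lambda/8)^\ell$ times either right-hand side. For large $C$ both bounds thus hold for $t=\ell$ too. Summing over $t$ and using $\|D_H^{-1/2}\partial\|\leq\sqrt2$ gives
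\begin{equation}\label{eq:route}
\|f\|_\infty\leq8\ell\|D_H^{-1}a_0\|_\infty\qquad\text{and}\qquad\|f\|\leq6\ell\|\xi\| .
\end{equation}

We now prove (i). By construction $\partial\eta=0$, which is the first claim. It follows that $\eta(x,y)$ is unchanged when constants are subtracted from $x$ and $y$. The map $\xi\mapsto\eta$ is a linear map $\Psi$, and $\|\Psi\|\leq7\ell$ by \eqref{eq:route}. Put $g_{uv}=(x_u-c)(y_v-c')$ for the minimizing $c,c'$. Then $\eta(x,y)=\xi^\top\Psi^\top g$, so we may take $\psi_e=w_e(\Psi^\top g)_e$.

For (ii), Hoeffding's inequality gives $|a_0(z)|=O(W\sqrt{\deg(z)\log\Lambda})$ at every vertex $z$ of $H$. By \eqref{eq:route},
\[
\|f\|_\infty=O\big(\ell W\sqrt{\log\Lambda/k}\big)\leq W .
\]
As $f$ is supported on $H_0$, all new weights are non-negative. Each edge lands in $H_1$ with sign $-1$ with probability $1/4$, so w.h.p.\ at least $|H|/5$ edges vanish.

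Apply the Rademacher series bound to the matrices $w_{uv}e_ue_v^\top/\sqrt{\deg(u)\deg(v)}$, for which $s\leq4W^2/k$. For all $x,y$ it gives
\[
\Big|\sum\xi_{uv}x_uy_v\Big|\leq O\big(W\sqrt{\log\Lambda/k}\big)\|D_H^{1/2}x\|\,\|D_H^{1/2}y\| .
\]
By Cauchy--Schwarz, $|\sum f_{uv}x_uy_v|\leq\|f\|_\infty\|D_H^{1/2}x\|\,\|D_H^{1/2}y\|$. Add the two bounds, subtract the best constants from $x$ and $y$, and apply \eqref{eq:poincare}.
\end{proof}

\subsection{Sketching General Graphs}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
The routine first deletes the edges of $F$ of weight below $\Lambda^{-10}$. This changes $M$ by a matrix of norm at most $\Lambda^{-9}$. Since $\|x\|\leq\|x\|_M$ and $d\leq\Lambda$, the change is within the bounds (a), (b) and (c).

The other edges of $F$ fall into $\beta=O(\log\Lambda)$ weight classes $[W,2W)$. In the bipartite graph of each class, repeatedly remove a vertex of degree below $d/(8\beta)$. The edges removed in this way keep their weights, and there are at most $\beta\cdot2n_F\cdot d/(8\beta)=|F|/4$ of them. Apply Lemma~\ref{lem:decomp} to what is left of each class, and run $\mathtt{ThinExpander}$ independently on every piece. The pieces have $\lambda=\phi^2/4$ and $k=\phi d/(8\beta)$, so Lemma~\ref{lem:exp} applies and $\ell=\otilde(1)$.

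The running time is $\otilde(|F|)$. At least $\frac15\cdot\frac12\cdot\frac34|F|\geq|F|/16$ edges disappear. No row or column sum of $A$ increases, so the result is dominant. Let $W_H$ be the weight scale of the piece $H$. The pieces are edge-disjoint, so Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:sum}
\sum_HW_HH(x)\leq2\|x\|_M^2 .
\end{equation}
Claim (a) follows from Lemma~\ref{lem:exp}(ii), Cauchy--Schwarz and \eqref{eq:sum}.

For the other claims, condition on the sets $H_0$ and apply Hoeffding's inequality to all the signs together. By Lemma~\ref{lem:exp}(i), for fixed $x,y$ we have w.h.p.
\begin{equation}\label{eq:each}
\Big(\sum_H\eta_H(x,y)\Big)^2\leq\otilde(1)\sum_HW_H^2\min_{c,c'}\sum_{(u,v)\in H}(x_u-c)^2(y_v-c')^2 .
\end{equation}
Since $H$ is simple, the inner sum is at most $\sum_u(x_u-c)^2\cdot\sum_v(y_v-c')^2$, where $u$ runs over its tails and $v$ over its heads. By \eqref{eq:poincare} the minimum is at most $H(x)H(y)/(\lambda k)^2$. Together with \eqref{eq:sum} this proves (b).

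For (c), fix a vertex $z$ in each piece $H$. As the diameter is at most $\ell$, every vertex $u$ of $H$ has $\|X_u-X_z\|^2\leq\ell^2\tau/W_H$, and likewise for $Y$. Apply \eqref{eq:each} to each column $x$ of $X$ and each column $y$ of $Y$, with $c=x_z$ and $c'=y_z$. Summed over all pairs of columns, the right-hand sides total at most
\[
\otilde(1)\sum_HW_H^2\sum_{(u,v)\in H}\|X_u-X_z\|^2\|Y_v-Y_z\|^2\leq\otilde(\tau^2|F|).\qedhere
\]
\end{proof}

\section{Sketching the Inverse}\label{sec:inverse}

We now pass from $M$ to $R=M^{-1}$. Expanding the last term shows that, for all vectors $p,b,x,y$,
\begin{equation}\label{eq:identity}
p^\top Rb=p^\top y+x^\top b-x^\top My+(p-M^\top x)^\top R\,(b-My).
\end{equation}
For symmetric $M$, with $p=b$ and $x=y$, this is the identity behind the pseudoinverse sketch of \cite{JS}. We use it twice. First $x$ and $y$ will solve systems in a nearby matrix, and then they will solve systems on a small set of vertices.

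\begin{lemma}[Second-Order Error]\label{lem:second}
Let $M$ and $M'=M+\Delta$ be dominant, with inverses $R$ and $R'$. Suppose $M'$ is a $\delta$-approximation of $M$ with $\delta\leq1/2$. Then
\[
R-R'=R\Delta R-RU^{1/2}\Gamma U^{1/2}R\qquad\text{for some $\Gamma$ with }\|\Gamma\|\leq2\delta^2 .
\]
In particular, $|p^\top(R-R')b|\leq2\delta\sqrt{\en(p)\en(b)}$ for all $p,b$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:identity} to $M'$ with $x=R^\top p$ and $y=Rb$ gives $R'=R-R\Delta R+R\Delta R'\Delta R$. By assumption $\|U^{-1/2}\Delta U^{-1/2}\|\leq\delta$. The symmetric part of $U^{-1/2}M'U^{-1/2}$ is therefore $\succeq I/2$, which implies $\|U^{1/2}R'U^{1/2}\|\leq2$. So $\Gamma=U^{-1/2}\Delta R'\Delta U^{-1/2}$ has norm at most $2\delta^2$. The last claim follows from Lemma~\ref{lem:basic} and $\delta+2\delta^2\leq2\delta$.
\end{proof}

As in \cite{JS}, it follows that $\otilde(n/\theta)$ edges determine every entry of the inverse up to error $\theta$. This lets us list the large entries quickly.

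\begin{lemma}[Large Entries]\label{lem:large}
Given a dominant $M$ with $m$ edges and $\theta\in[1/\poly(\Lambda),1)$, one can compute w.h.p.\ a matrix $\widetilde R$ with $\otilde(n/\theta)$ non-zero entries such that
\[
0\leq\widetilde R_{uv}\leq R_{uv}\leq\widetilde R_{uv}+\theta/4\qquad\text{for all }u,v .
\]
The time is $\otilde(m+\min\{m+n,\,n/\theta\}/\theta)$.
\end{lemma}
\begin{proof}
While the matrix has more than $n\theta^{-1}\log^c\Lambda$ edges, apply $\mathtt{Thin}$ with $F$ the set of all its edges. Consider one call, at density $d$, and let $M$ and $R$ denote the current matrix and its inverse. The vectors $R^\top e_u$ and $Re_v$ have $M$-norm at most $1$ by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:thin}(a,b) and Lemma~\ref{lem:second}, the call changes every entry of the inverse by $\otilde(1/d)$. There are $O(\log\Lambda)$ calls, so for a large constant $c$ the total change is at most $\theta/16$.

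Let $R^\circ$ be the final inverse. Its columns are sub-probability vectors. Take $S$ from Lemma~\ref{lem:cm} with accuracy $\theta/16$, compute $SR^\circ$ with one transposed solve per row of $S$, and decode each column. This estimates every entry of the original inverse within $\theta/8$. Subtract $\theta/8$ from each estimate and replace negative values by zero.
\end{proof}

The next lemma removes the large entries by a local computation.

\begin{lemma}[Local Solve]\label{lem:local}
Let $M$ be dominant and let $p,b$ be sub-probability vectors. Let $T$ contain every $u$ with $(Rb)_u>\theta$ or $(R^\top p)_u>\theta$. Let $x$ and $y$ be the vectors supported on $T$ with $M_{TT}^\top x_T=p_T$ and $M_{TT}y_T=b_T$. Then the residuals $p'=p-M^\top x$ and $b'=b-My$ are sub-probability vectors, and
\[
p^\top Rb=p^\top y+p'^\top Rb',\qquad Rb'\leq\min\{Rb,\theta\one\},\qquad R^\top p'\leq\min\{R^\top p,\theta\one\}.
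\]
\end{lemma}
\begin{proof}
Since $My=b$ on $T$, we have $x^\top My=x^\top b$, and the equality follows from \eqref{eq:identity}. By symmetry it suffices to prove the claims about $b'$.

As $M_{TT}$ is dominant, $y\geq0$. The vector $b'$ vanishes on $T$, and for $u\notin T$,
\begin{equation}\label{eq:residual}
b'_u=b_u+\sum_{v\in T}A_{uv}y_v\geq0 .
\end{equation}
Also $\one^\top b'=\one^\top b-\one^\top My\leq1$.

Put $f=Rb'=Rb-y$. Then $f\leq Rb$, so $f\leq\theta$ outside $T$. If $f$ had a positive maximum at some $u\in T$, then $0=b'_u=(Mf)_u\geq f_u(M\one)_u>0$, a contradiction. Hence $f\leq\theta\one$.
\end{proof}

The residuals may have large support, so we replace them by samples.

\begin{lemma}[Resampling]\label{lem:resample}
In Lemma~\ref{lem:local}, let $\hat p$ and $\hat b$ each be the average of $B$ independent samples, from $p'$ and $b'$ respectively. Suppose $C\log\Lambda/B\leq\theta\leq B^{-1/2}$ for a large constant $C$. Then $\hat p^\top R\hat b$ has mean $p'^\top Rb'$ and variance at most $3/B^2$. W.h.p., $R\hat b\leq2\theta\one$ and $R^\top\hat p\leq2\theta\one$.
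\end{lemma}
\begin{proof}
Write $\hat p=p'+\alpha$ and $\hat b=b'+\beta$. The error is the sum of three uncorrelated terms of mean zero: $\alpha^\top Rb'$, $p'^\top R\beta$ and $\alpha^\top R\beta$. For fixed $f$ we have $\mathbb{E}(\alpha^\top f)^2\leq\frac1B\sum_up'_uf_u^2$, and similarly for $\beta$. So each of the first two terms has variance at most $\theta^2/B\leq1/B^2$. The third has variance at most $B^{-2}\sum_{u,v}p'_ub'_vR_{uv}^2\leq1/B^2$.

Finally, $B(R\hat b)_u$ is a sum of independent $[0,1]$-valued variables with mean at most $\theta B$. Apply \eqref{eq:chernoff} with $\gamma=1/2$ and $t=\theta B/2$. The same argument applies to $\hat p$.
\end{proof}

\section{Estimating the Trace of the Inverse}\label{sec:trace}

Here we prove Theorem~\ref{thm:trace}. Let $d_*=\log^{c_1}\Lambda$ and $B=\lceil\epsilon^{-1}\sqrt n\log^{c_2}\Lambda\rceil$, where $c_1$ is a large constant and $c_2\geq2c_1$ is large in terms of $c_1$. Put
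\[
d_j=(31/32)^j\max\{m/n,d_*\},\qquad\theta_j=\min\{d_j,\sqrt B\}/B,\qquad k_j=\lceil B/d_j\rceil .
\]
Let $J=O(\log\Lambda)$ be the last index with $d_J\geq d_*$.

Algorithm~\ref{alg:trace} builds dominant matrices $M_0,\dots,M_J$, whose inverses and energies we denote by $R_j$ and $\en_j$. We set $R_{J+1}=0$. It also builds $n\times n$ matrices $P_j$ and $Q_j$, whose columns are sub-probability vectors with at most $B$ non-zero entries. The \emph{$t$-core} of a matrix is the edge set that remains after repeatedly removing a vertex that meets fewer than $t$ edges.

\begin{algorithm}[t]
\caption{$\mathtt{TraceOfInverse}(M,\epsilon)$}\label{alg:trace}
\KwIn{A dominant matrix $M$ and an error tolerance $\epsilon$}
\KwOut{An estimate of $\tr(M^{-1})$}
$M_0\gets M$, $P_0\gets I$, $Q_0\gets I$, $\mathsf{total}\gets0$\;
\For{$j=0,\dots,J$}{
 Compute $\widetilde R$ for $M_j$ and $\theta_j$ by Lemma~\ref{lem:large}\;
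 \For{$a=1,\dots,n$}{
  $p\gets P_je_a$ and $b\gets Q_je_a$\;
  Draw $\Theta(\theta_j^{-1}\log\Lambda)$ samples from $\widetilde Rb$, and as many from $\widetilde R^\top p$\;
  $T_a\gets$ the vertices with frequency at least $\theta_j/2$ in either set of samples\;
  Compute $x,y$ of Lemma~\ref{lem:local} for $M_j,p,b,T_a$, and add $p^\top y$ to $\mathsf{total}$\;
  Set column $a$ of $P_{j+1}$ and of $Q_{j+1}$ to $\hat p$ and $\hat b$ of Lemma~\ref{lem:resample}\;
 }
 \If{$j<J$}{
  $M'\gets M_j$\;
  \If{$M_j$ has more than $nd_{j+1}$ edges}{
   For every edge of $M_j$, estimate the score $A_{uv}(\|X_u-X_v\|^2+\|Y_u-Y_v\|^2)$ within a factor $2$, where $X=R_j^\top P_{j+1}$ and $Y=R_jQ_{j+1}$\;
   $F\gets$ the half of the edges (rounded up) with the smallest estimates\;
   $M'\gets\mathtt{Thin}(M_j,F)$\;
  }
  \While{the $2d_j^2$-core $F'$ of $M'$ is non-empty}{$M'\gets\mathtt{Thin}(M',F')$\;}
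  $M_{j+1}\gets M'$\;
 }
 Give each $a\in\{1,\dots,n\}$ an independent uniform sign $\sigma_a$ and bucket $h(a)\in\{1,\dots,k_j\}$\;
 Add $\sum_{t=1}^{k_j}s_t^\top E_js_t$ to $\mathsf{total}$, where $s_t=\sum_{h(a)=t}\sigma_ae_a$ and $E_j=P_{j+1}^\top(R_j-R_{j+1})Q_{j+1}$\;
}
\Return{$\mathsf{total}$}
\end{algorithm}

The analysis rests on the following two lemmas.

\begin{lemma}[Size of the Corrections]\label{lem:frob}
W.h.p., $\|E_j\|_F^2=\otilde(n/(d_jB))$ for $0\leq j\leq J$. The hidden power of $\log\Lambda$ does not depend on $c_2$.
\end{lemma}

\begin{lemma}[Running Time]\label{lem:time}
W.h.p., Algorithm~\ref{alg:trace} runs in $\otilde(m+nB)$ time.
\end{lemma}

We first record what each level achieves, then deduce the theorem, and then prove the two lemmas. The following statements hold w.h.p.\ at every level.

\emph{The local sets.} By Lemma~\ref{lem:large}, $\widetilde Rb\leq R_jb\leq\widetilde Rb+\frac14\theta_j\one$, and similarly for $p$. Chernoff bounds then show that $T_a$ satisfies the hypothesis of Lemma~\ref{lem:local}, and that
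\begin{equation}\label{eq:member}
u\in T_a\quad\Longrightarrow\quad(R_jQ_j)_{ua}+(R_j^\top P_j)_{ua}\geq\theta_j/4 .
\end{equation}

\emph{The new vectors.} We have $\theta_jB\geq d_*$, so Lemma~\ref{lem:resample} applies and shows that
\begin{equation}\label{eq:flat}
\text{all entries of $R_jQ_{j+1}$ and $R_j^\top P_{j+1}$ lie in $[0,2\theta_j]$.}
\end{equation}
Let $\mu_j=Q_j\one$, $\nu_j=P_j\one$ and $\gamma=1/(J+1)$. Each entry of $BR_j\mu_{j+1}$ is a sum of independent $[0,1]$-valued variables. By Lemma~\ref{lem:local}, its mean is at most the same entry of $BR_j\mu_j$. So \eqref{eq:chernoff} with $t=\gamma B$ gives
\begin{equation}\label{eq:mono}
R_j\mu_{j+1}+\one\leq(1+\gamma)(R_j\mu_j+\one).
\end{equation}
The same holds with $R_j^\top$ and $\nu$ in place of $R_j$ and $\mu$.

\emph{The new matrix.} By induction and Lemma~\ref{lem:thin}, $M_j$ has at most $nd_j$ edges. For $j<J$ write $M_{j+1}-M_j=\Delta_j+\Delta'_j$. Here $\Delta_j$ comes from the call on $F$, and is zero if there is no such call, while $\Delta'_j$ comes from the calls on cores.

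The set $F$ has density at least $d_{j+1}/2$, and every core has density at least $d_j^2$. Each core is contained in the previous one and has at most $15/16$ of its edges, so there are $O(\log\Lambda)$ calls on cores. For large $c_1$, the norms defined by the intermediate matrices agree within a factor $2$. Lemma~\ref{lem:thin}(a) therefore gives
\begin{equation}\label{eq:core}
|x^\top\Delta'_jy|\leq\otilde(1/d_j)\,\|x\|_{M_j}\|y\|_{M_j}\qquad\text{for all }x,y,
\end{equation}
and shows that $M_{j+1}$ is a $\delta_j$-approximation of $M_j$ with $\delta_j=\otilde(d_j^{-1/2})$. These hidden factors do not depend on $c_1$. Thus, for large $c_1$,
\begin{equation}\label{eq:deltas}
\delta_{<j}:=\sum_{i<j}\delta_i\leq\min\big\{\otilde(d_j^{-1/2}),\,1/100\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $V_j=\tr(P_j^\top R_jQ_j)$, so that $V_0=\tr(M^{-1})$ and $V_{J+1}=0$. Let $z_j$ be the sum of the numbers $p^\top y$ at level $j$. By Lemmas~\ref{lem:local} and~\ref{lem:resample},
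\[
V_j=z_j+\tr(P_{j+1}^\top R_jQ_{j+1})+\rho_j=z_j+\tr E_j+V_{j+1}+\rho_j ,
\]
where $\rho_j$ is the resampling error. Given the earlier levels and the sets $T_a$, it is a sum of $n$ independent terms of mean zero, and its variance is at most $3n/B^2$. Summing over $j$ gives $\tr(M^{-1})=\sum_j(z_j+\tr E_j+\rho_j)$.

The algorithm adds $z_j$ exactly. In place of $\tr E_j$ it adds
\[
\sum_ts_t^\top E_js_t=\tr E_j+\sum_{a<a':\ h(a)=h(a')}\sigma_a\sigma_{a'}\big((E_j)_{aa'}+(E_j)_{a'a}\big).
\]
Given $E_j$, the last sum has mean zero and variance at most $2\|E_j\|_F^2/k_j$. This is $\otilde(n/B^2)$ by Lemma~\ref{lem:frob}.

Apply Chebyshev's inequality to each of these $2(J+1)$ errors, with failure probability $1/(20(J+1))$. With probability at least $4/5$ the total error is $\otilde(\sqrt n/B)$, which is at most $\epsilon/2$ for large $c_2$. Run the algorithm $O(\log\Lambda)$ times, stop any run that exceeds the bound of Lemma~\ref{lem:time}, and return the median.
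\end{proof}

Both remaining proofs need to know that the mass $\mu_j$ stays spread out. At the start $R_0\mu_0\leq\one$. Thinning need not preserve this pointwise bound, but it preserves an averaged form.

\begin{lemma}[Load]\label{lem:load}
Assume the statements recorded above. For $0\leq j\leq J$, for $\mu\in\{\mu_j,\mu_{j+1}\}$ and for every vector $g\geq0$,
\begin{equation}\label{eq:load}
g^\top R_j\mu\leq5\|g\|_1+26\,\delta_{<j}\sqrt{n\,\en_j(g)} .
\end{equation}
Moreover $\en_j(\mu_{j+1})\leq9n$. The same bounds hold with $R_j^\top$ and $\nu$ in place of $R_j$ and $\mu$.
\end{lemma}
\begin{proof}
We use induction on $j$. Put $f_i=(R_{i+1}-R_i)\mu_{i+1}$, so that $R_{i+1}\mu_{i+1}=R_i\mu_{i+1}+f_i$. Starting from $R_0\mu_0+\one\leq2\cdot\one$ and iterating \eqref{eq:mono}, we get
\[
R_j\mu_j+\one\leq2(1+\gamma)^j\one+\sum_{i<j}(1+\gamma)^{j-1-i}f_i .
\]
The vector $R_j\mu_{j+1}+\one$ is at most $1+\gamma$ times the right-hand side. Since $(1+\gamma)^{J+1}\leq3$, in both cases
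\[
g^\top R_j\mu\leq5\|g\|_1+3\sum_{i<j}|g^\top f_i| .
\]

By Lemma~\ref{lem:second}, $|g^\top f_i|\leq2\delta_i\sqrt{\en_i(g)\en_i(\mu_{i+1})}$. The same lemma gives $\en_{i+1}(g)\geq(1-2\delta_i)\en_i(g)$, so $\en_i(g)\leq2\en_j(g)$ by \eqref{eq:deltas}. The induction hypothesis gives $\en_i(\mu_{i+1})\leq9n$. As $6\sqrt{18}\leq26$, this proves \eqref{eq:load}.

Now take $g=\mu=\mu_{j+1}$, so that $\|g\|_1\leq n$. Then $\en_j(\mu_{j+1})\leq5n+0.26\sqrt{n\,\en_j(\mu_{j+1})}$, which forces $\en_j(\mu_{j+1})\leq9n$. The argument for $\nu$ is the transpose of this one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frob}]
Drop the index $j$ from $M,U,R,d,\theta,\Delta,\Delta'$. Write $P=P_{j+1}$, $Q=Q_{j+1}$, $X=R^\top P$ and $Y=RQ$.

Suppose first that $j=J$. By \eqref{eq:flat}, the entries of $E_J=P^\top RQ$ lie in $[0,2\theta]$. By Lemma~\ref{lem:load} with $g=\nu_{J+1}$, they sum to at most $6n$. Hence $\|E_J\|_F^2\leq12n\theta\leq12nd_J/B$. This suffices because $d_J\leq2d_*=\otilde(1)$.

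Now let $j<J$. Lemma~\ref{lem:second} and \eqref{eq:core} give
\begin{equation}\label{eq:split}
E_j=X^\top\Delta Y+X^\top U^{1/2}\Gamma'U^{1/2}Y\qquad\text{with }\|\Gamma'\|=\otilde(1/d).
\end{equation}
Here $\Gamma'$ collects the second-order term and the first-order contribution of $\Delta'$.

We bound the first term of \eqref{eq:split}. By Lemma~\ref{lem:basic} and \eqref{eq:flat}, every column of $X$ or $Y$ has squared $M$-norm at most $2\theta$. So $\|X\|_F^2,\|Y\|_F^2\leq2n\theta$, and the edge scores sum to at most $8n\theta$. If $\Delta\neq0$, then $M$ has more than $nd_{j+1}$ edges, and every edge of $F$ has score $O(\theta/d)$. The matrices $X$ and $Y$ are fixed before $\mathtt{Thin}$ is called. Since $|F|\leq nd$, Lemma~\ref{lem:thin}(c) gives
\[
\|X^\top\Delta Y\|_F^2=\otilde(n\theta^2/d).
\]

For the second term, note that $Y^\top UY$ is the symmetric part of $Q^\top RQ$. The entries of $Q^\top RQ$ lie in $[0,2\theta]$ and sum to $\en_j(\mu_{j+1})\leq9n$. Thus $\|Y^\top UY\|_F^2\leq18n\theta$, and in the same way $\|X^\top UX\|_F^2\leq18n\theta$. H\"older's inequality for Schatten norms, with exponents $4,\infty,4$, gives
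\[
\|X^\top U^{1/2}\Gamma'U^{1/2}Y\|_F^2\leq\|\Gamma'\|^2\,\|X^\top UX\|_F\,\|Y^\top UY\|_F=\otilde(n\theta/d^2).
\]
As $\theta^2\leq1/B$ and $\theta\leq d/B$, both bounds are $\otilde(n/(dB))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
There are $O(\log\Lambda)$ levels, so we fix one. Write $d=d_j$ and $\theta=\theta_j$, and note that $nd=\otilde(m+n)$.

\emph{Global steps.} Lemma~\ref{lem:large} takes $\otilde(nd+n\min\{d,1/\theta\}/\theta)=\otilde(nd+nB)$ time. We estimate the scores as in \cite{SS}. Multiply $X$ and $Y$ on the right by a Johnson--Lindenstrauss matrix with $O(\log\Lambda)$ columns, which w.h.p.\ preserves all squared distances between rows within a factor $2$. This needs $O(\log\Lambda)$ solves and $\otilde(nd+nB)$ further time. Finding cores and thinning take $\otilde(nd)$ time. The vectors $s_t$ have disjoint supports, so all of the vectors $P_{j+1}s_t$ and $Q_{j+1}s_t$ are formed in $O(nB+nk_j)$ time. The $2k_j$ solves that follow take $\otilde(nd+nB)$ time.

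\emph{Local steps.} To sample from $\widetilde Rb$, sample a vertex from $b$ and then sample from that column of $\widetilde R$, using prefix sums. So finding $T_a$ takes $\otilde(B)$ time, and $|T_a|\leq4/\theta\leq4B$.

Suppose we have listed the $m_a$ edges inside $T_a$. The local solves then take $\otilde(B+m_a)$ time. To sample from the residual \eqref{eq:residual}, keep each column of $A$ as a sorted array with prefix sums. Removing the $m_a$ inner edges splits the columns indexed by $T_a$ into at most $|T_a|+m_a$ intervals. Choose an interval, or an entry of $b$ outside $T_a$, with probability equal to its mass in \eqref{eq:residual}. Then finish by binary search. Rows of $A$ serve in the same way for $p'$. So resampling also takes $\otilde(B+m_a)$ time.

\emph{Listing the inner edges.} It remains to list these edges for all $a$ in $\otilde(nB)$ time, which also bounds $\sum_am_a$. If $d\geq\sqrt B$, then $|T_a|^2\leq16B$, and we look up every pair.

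Otherwise $\theta=d/B$. Assign each edge to one of its endpoints, and let $g_u$ be the number of edges assigned to $u$. For $j=0$ any assignment will do. For $j\geq1$ the $2d_{j-1}^2$-core of $M_j$ is empty, and we assign each edge to the endpoint that is removed first. Then $g_u=O(d^2)$ and $\|g\|_1\leq nd$, so $\en_j(g)\leq\|g\|^2=O(nd^3)$.

For each $a$ we scan the edges assigned to the vertices of $T_a$. By \eqref{eq:member} and Lemma~\ref{lem:load}, the number of edges scanned is
\[
\sum_a\sum_{u\in T_a}g_u\leq\frac4\theta\big(g^\top R_j\mu_j+g^\top R_j^\top\nu_j\big)\leq\frac{8B}{d}\Big(5nd+26\,\delta_{<j}\sqrt{n\,\en_j(g)}\Big).
\]
The last term in the parentheses is zero for $j=0$. For $j\geq1$ it is $\otilde(d^{-1/2}\cdot nd^{3/2})=\otilde(nd)$ by \eqref{eq:deltas}. The total is $\otilde(nB)$.
\end{proof}

\paragraph{Inexact solves.} Run every solve to error $\zeta=\Lambda^{-c}$ for a large constant $c$. Solves occur in four places.
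\begin{itemize}
\item In Lemma~\ref{lem:large}, the decoder tolerates the error.
\item The estimated scores gain an additive error $\poly(\Lambda)\zeta\leq\theta_j/d_j$, so the scores on $F$ remain $O(\theta_j/d_j)$.
\item The terms $s_t^\top E_js_t$ change the output by $\poly(\Lambda)\zeta$.
\item In the local solves, set negative entries to zero and rescale any residual whose mass exceeds $1$. Then $p^\top y$ changes by $\poly(\Lambda)\zeta$, and the law of each sample changes by $\poly(\Lambda)\zeta$ in total variation. So the run can be coupled with a run whose local solves are exact, in such a way that w.h.p.\ all samples agree.
\end{itemize}
For large $c$ the additional error in the output is below $\epsilon/2$. This completes the proof of Theorem~\ref{thm:trace}.

\section{Counting Arborescences and Euler Tours}\label{sec:count}

Theorems~\ref{thm:euler} and~\ref{thm:arb} are special cases of a statement about determinants.

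\begin{theorem}[Directed Laplacian Determinants]\label{thm:det}
Let $N\in\R^{n\times n}$ be invertible, with $m$ non-zero entries, non-positive off-diagonal entries and $N\one\geq0$. Given $K\geq\max\{\|N\|_\infty,\|N^{-1}\|_\infty\}$ and $\epsilon\in(0,1)$, one can compute $\log\det N$ to additive error $\epsilon$, w.h.p., in $(m+n^{3/2}/\epsilon)\polylog(nK/\epsilon)$ time.
\end{theorem}

We use the standard error bound for the trapezoidal rule \cite[Theorem 5.1]{TW}. Suppose that $g$ is analytic in the strip $|\mathrm{Im}\,t|<a$, tends to zero uniformly at infinity there, and has $L^1$ norm at most $G$ on every horizontal line in the strip. Then for every $h>0$,
\begin{equation}\label{eq:trap}
\Big|h\sum_{k\in\mathbb Z}g(kh)-\int_\R g\Big|\leq\frac{2G}{e^{2\pi a/h}-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We first rescale the rows, as the directed solvers do \cite{CKPPSV}. By Lemma~\ref{lem:solver}, compute a vector $q$ such that all entries of $N^\top q$ lie in $[2,4]$. Since $N$ is a non-singular M-matrix, $N^{-1}\geq0$. Hence $0<q_v\leq4nK$ for all $v$.

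The matrix $Z=\mathrm{diag}(q)N$ has non-negative row sums, and its column sums are at least $2$. The expansion in the proof of Lemma~\ref{lem:basic} shows that its symmetric part is $\succeq I$. So every eigenvalue $z$ of $Z$ has $\mathrm{Re}\,z\geq1$ and $|z|\leq K':=4nK^2$. With the principal branch of the logarithm,
\[
\log\det N=\sum_z\log z-\sum_v\log q_v .
\]

For such a $z$, direct integration gives $\log z=\int_\R g_z$, where
\[
g_z(t)=\frac{e^t}{e^t+1}-\frac{e^t}{e^t+z}=\frac{e^t(z-1)}{(e^t+1)(e^t+z)} .
\]
If $|\mathrm{Im}\,t|<\pi/4$, then the angle between $e^t$ and $z$ is at most $3\pi/4$. Thus $|e^t+z|=\Omega(|e^t|+|z|)$, and likewise with $1$ in place of $z$. So $g_z$ is analytic in this strip, and $|g_z(t)|=O(K'e^{-|\mathrm{Re}\,t|})$.

Take $L=\lceil C\log(2nK/\epsilon)\rceil$ for a large constant $C$. Apply \eqref{eq:trap} with $h=1/L$, discard the nodes with $|t|>L$, and sum over the eigenvalues. With $s_k=e^{k/L}$ we obtain
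\[
\bigg|\sum_z\log z-\frac1L\sum_{|k|\leq L^2}\Big(\frac{ns_k}{s_k+1}-\tr\big((I+Z/s_k)^{-1}\big)\Big)\bigg|=O(nK'e^{-L})\leq\epsilon/2 .
\]
Each of the $2L^2+1$ matrices $I+Z/s_k$ is dominant, has at most $m$ edges, and has entries bounded by $\poly(nK/\epsilon)$. Estimate each trace to within $\epsilon/(6L)$ by Theorem~\ref{thm:trace}. These errors contribute at most $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Loops belong to no arborescence, and deleting them does not increase hitting times, so we delete them. Let $N=D-A$ be the out-degree Laplacian without the row and column of $r$. The vector of expected hitting times is $N^{-1}D\one$. Since $N^{-1}\geq0$ and $D\one\geq\one$, we get $\|N^{-1}\|_\infty\leq K$. Also $\|N\|_\infty\leq2nK$. Apply Theorem~\ref{thm:det} with error $\epsilon/2$, and then the matrix-tree theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
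Choose any root $r$ and let $N$ be as in \eqref{eq:best}, so that $\|N\|_\infty\leq2m$. Extend any vector $x$ by $x_r=0$. Because the graph is Eulerian,
\[
x^\top Nx=\frac12\sum_{\text{edges }(u,v)}(x_u-x_v)^2 .
\]
Every vertex is joined to $r$ by a path with fewer than $n$ edges, so Cauchy--Schwarz gives $\|x\|^2\leq2n^2x^\top Nx$. Hence $\|N^{-1}\|\leq2n^2$ and $\|N^{-1}\|_\infty\leq2n^{5/2}$. Theorem~\ref{thm:det} now gives $\log\det N$ to within $\epsilon/2$ in $\otilde(m+n^{3/2}/\epsilon)$ time. The logarithm of the product of factorials in \eqref{eq:best} takes $\otilde(m)$ further time.
\end{proof}

\end{document}
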